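\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{TA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The Benjamin-Ono equation in weighted spaces]
{An elementary proof of persistence and unique continuation for the
Benjamin-Ono equation in weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fonseca and Ponce on the
well-posedness of the Benjamin-Ono equation in
$Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx)$, in their full range of indices, and of
the two unique continuation principles which show that it is sharp. Apart from
the unweighted theory in $H^s(\R)$, the only harmonic analysis used is
Plancherel's theorem. One energy estimate gives both persistence and continuous
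dependence. Unique continuation is obtained by testing the equation against a
dilated bump function.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

We consider real valued solutions of the initial value problem (IVP)
\begin{equation}\label{BO}
\begin{cases}
\partial_t u+\HH\partial_x^2u+u\partial_xu=0,\qquad t,x\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
for the Benjamin-Ono (BO) equation. The Hilbert transform
$$
\HH f(x)=\frac1\pi\,\mathrm{p.v.}\int\frac{f(y)}{x-y}\,dy
=\big(-i\,\mathrm{sgn}(\xi)\widehat f(\xi)\big)^{\vee}(x)
$$
is a skew-adjoint isometry of $L^2(\R)$ which commutes with derivatives and
with positive dilations.

The equation originates in the work of Benjamin \cite{Be} and Ono \cite{On} on
internal waves. It is globally well-posed (GWP) in $H^s(\R)$ for $s\ge1$ by
Tao \cite{Ta}, and for $s\ge0$ by Ionescu and Kenig \cite{IoKe}; see also
\cite{BuPl}. We shall use this theory in the following form. It is contained in
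\cite[Theorem 1.1]{MoPi}, after the changes $u\mapsto-u$ and, for negative
times, $(x,t)\mapsto(-x,-t)$.

\begin{TA}
Let $s\ge1$ and $u_0\in H^s(\R)$. The IVP \eqref{BO} has a solution
$u\in C(\R:H^s(\R))$, which is unique in this class on every time interval
containing $0$. For each $T>0$ the map $u_0\mapsto u$ is continuous from
$H^s(\R)$ to $C([-T,T]:H^s(\R))$.
\end{TA}

We say that \eqref{BO} is GWP in a space $X$ if this statement holds with $X$
in place of $H^s(\R)$. The spaces studied here are
$$
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx),\qquad
\dot Z_{s,r}=\{f\in Z_{s,r}:\widehat f(0)=0\},
$$
the second for $r>1/2$. Iorio \cite{Io1}, \cite{Io2} discovered that the flow
preserves only a limited amount of decay: it preserves $Z_{2,2}$ and
$\dot Z_{3,3}$, but no nonzero solution belongs to $Z_{4,4}$ at three different
times. Fonseca and Ponce \cite{FoPo} located the exact thresholds, $r=5/2$ and
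$r=7/2$. More recently, Linares and Ponce \cite{LiPo} showed that the
relation $r\le s$ between decay and regularity is essentially necessary. Results
of both kinds for the dispersion generalized equation are obtained in
\cite{FRR} and \cite{FLMPRR} by weighted energy estimates and
pseudo-differential calculus.

The purpose of this note is to give elementary proofs of the three theorems of
\cite{FoPo}. We prove them in the following form.

\begin{theorem}\label{T1}
Let $s\ge1$ and $0\le r\le s$.

(i) If $r<5/2$, then the IVP \eqref{BO} is GWP in $Z_{s,r}$.

(ii) If $5/2\le r<7/2$, then the IVP \eqref{BO} is GWP in $\dot Z_{s,r}$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $u\in C([0,T]:H^1(\R))$ solves \eqref{BO}, and that
$|x|^{5/2}u(t_j)\in L^2(\R)$ at two times $t_1<t_2$ in $[0,T]$. Then $u(t)$ is
integrable and $\int u(x,t)\,dx=0$ for all $t\in[0,T]$. If in addition
$u(t_1)\in H^{5/2}(\R)$, then $u\in C([0,T]:\dot Z_{5/2,5/2})$.
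\end{theorem}

\begin{theorem}\label{T3}
Suppose that $u\in C([0,T]:H^1(\R))$ solves \eqref{BO}, and that
$|x|^{7/2}u(t_j)\in L^2(\R)$ at three times $t_1<t_2<t_3$ in $[0,T]$. Then
$u\equiv0$.
\end{theorem}

\underline{Remarks}: (a) Part (i) of Theorem \ref{T1} contains parts (i) and
(ii) of \cite[Theorem 1]{FoPo}, where continuous dependence is stated for
$s>9/8$ locally in time and for $s\ge3/2$ globally. Part (ii) is part (iii) of
that theorem. Theorems \ref{T2} and \ref{T3} contain
\cite[Theorems 2 and 3]{FoPo}, which assume more regularity. These small gains
are by-products; our contribution is the proof.

(b) Theorem A is the only result on the BO equation that we take for granted.
It is the case $r=0$ of Theorem \ref{T1}, and the $H^s$ theory is an input in
\cite{FoPo} as well.

(c) Three times cannot be replaced by two in Theorem \ref{T3}. Fonseca, Linares
and Ponce \cite{FLP} showed that for suitable data the decay is recovered at
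$t^*=-4\|u_0\|_2^{-2}\int xu_0\,dx$. This time can be read off from formula
\eqref{far} below.

\vskip.1in

The proof of Theorem \ref{T1} in \cite{FoPo} uses different energy estimates in
successive ranges of $r$, including estimates for the equations satisfied by
$\partial_xu$ and $x\partial_xu$. It relies on the $A_2$ theory of the Hilbert
transform \cite{HMW}, \cite{Pe}, Calder\'on's commutator theorem and its higher
order versions \cite{Ca}, \cite{DMP}, Stein's characterization of fractional
Sobolev spaces \cite{St}, complex interpolation and, for continuous dependence,
the bound $\partial_xu\in L^1_tL^\infty_x$ of \cite{KeKo}. The unique
continuation proofs estimate fractional derivatives of Duhamel's formula in the
frequency variable and use the local smoothing effect \cite{Po}.

We replace all of these by three observations. First, the commutator of $\HH$
with a smooth weight $w$ has a smooth kernel, and Minkowski's inequality gives
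$$
\|[\HH;w]\partial_x^2f\|_2\le
\begin{cases}
\|w^{(3)}\|_2\,\|f\|_1,&\\
\|w^{(4)}\|_2\,\|xf\|_1&\text{if }\widehat f(0)=0.
\end{cases}
$$
For $w=(1+x^2)^{r/2}$ these two norms of $w$ are finite when $r<5/2$ and
$r<7/2$, respectively. Thus, once $f$ is measured in $L^1$, a single energy
estimate reaches both thresholds. Second, if the weight is made small on a large
interval, the same estimate controls the tails of the solution. This gives
continuous dependence without estimating the difference of two solutions.
Third, away from the origin the kernel of $\HH\partial_x^2$ is $2/(\pi x^3)$.
The solution therefore develops tails $x^{-3}$ and $x^{-4}$, whose coefficients
are detected by a bump function placed far away.

Several ingredients are borrowed. The energy method with truncated weights and
the splitting \eqref{split} are those of \cite{FoPo}. Lemma \ref{L2} is a
localized substitute for the interpolation inequality of \cite{NaPo} and
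\cite[Lemma 1]{FoPo}, and the localization of $H^s$ norms in its proof is
classical (cf.\ \cite{Str}). Writing a divided difference as an average of the
derivative is a standard device in the study of Calder\'on's commutator. The use
of the first moment in Theorem \ref{T3} is due to Iorio \cite{Io2}. The idea of
deriving integral identities from the far field of a nonlocal kernel is familiar
from the Navier-Stokes equations \cite{DoSh}, \cite{BrMe}.

Section \ref{S:2} contains three lemmas. Theorems \ref{T1}, \ref{T2} and
\ref{T3} are deduced from them in Sections \ref{S:3}, \ref{S:4} and \ref{S:5}.

\section{Preliminary Estimates}\label{S:2}

We write $\jb x=(1+x^2)^{1/2}$ and $[\HH;w]f=\HH(wf)-w\HH f$. The norms of
$L^p(\R)$ and $H^s(\R)$ are denoted by $\|\cdot\|_p$ and $\|\cdot\|_{s,2}$.
Also $H^\infty=\bigcap_sH^s(\R)$, and $C_b^\infty$ is the space of smooth
functions which are bounded together with all their derivatives.

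\begin{lemma}\label{L1}
Let $w\in C_b^\infty$ and $f\in L^2(\R)$. Then
\begin{align}
\|[\HH;w]\partial_x^2f\|_2&\le\|w^{(3)}\|_1\|f\|_2,\label{c1}\\
\|[\HH;w]\partial_x^2f\|_2&\le\|w^{(3)}\|_2\|f\|_1
&&\text{if }f\in L^1(\R),\label{c2}\\
\|[\HH;w]\partial_x^2f\|_2&\le\|w^{(4)}\|_2\|xf\|_1
&&\text{if }\jb xf\in L^1(\R),\ \widehat f(0)=0.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
The kernel of $-\pi[\HH;w]$ is
$$
\frac{w(x)-w(y)}{x-y}=\int_0^1w'((1-\tau)x+\tau y)\,d\tau.
$$
Let $f\in C_0^\infty(\R)$, $k\in\{2,3\}$ and $W=w^{(k+1)}$. Integrating by parts
$k$ times in $y$ we get
$$
|[\HH;w]\partial_x^kf|\le\frac1\pi\int_0^1G_\tau\,d\tau,\qquad
G_\tau(x)=\int|W((1-\tau)x+\tau y)|\,|f(y)|\,dy.
$$
By the Cauchy-Schwarz inequality,
$$
G_\tau(x)^2\le\tau^{-1}\|W\|_1\int|W((1-\tau)x+\tau y)|\,|f(y)|^2dy,
$$
so $\|G_\tau\|_2\le\tau^{-1/2}(1-\tau)^{-1/2}\|W\|_1\|f\|_2$. By Minkowski's
inequality, $\|G_\tau\|_2\le(1-\tau)^{-1/2}\|W\|_2\|f\|_1$. Integration in
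$\tau$ yields
\begin{equation}\label{ck}
\|[\HH;w]\partial_x^kf\|_2\le
\min\big\{\|w^{(k+1)}\|_1\|f\|_2,\ \|w^{(k+1)}\|_2\|f\|_1\big\}.
\end{equation}
Since $[\HH;w]\partial_x^k$ is continuous from $L^2$ to $H^{-k}$, the two bounds
extend by density to $f\in L^2$ and $f\in L^1\cap L^2$, respectively. For $k=2$
they are \eqref{c1} and \eqref{c2}.

Under the hypotheses of \eqref{c3}, the primitive
$F(x)=\int_{-\infty}^xf=-\int_x^\infty f$ is bounded. Using the first expression
for $x<0$ and the second for $x>0$ we see that $\|F\|_1\le\|xf\|_1$. Hence
$F\in L^1\cap L^2$, and \eqref{c3} follows from \eqref{ck} applied to $F$ with
$k=3$.
\end{proof}

Next we define the weights. Fix $s\ge1$ and $0\le r\le s$. For $R,N\ge1$ let
\begin{equation}\label{w}
\theta_R(x)=\Big(\frac{1+x^2}{R^2+x^2}\Big)^{1/2},\qquad
w(x)=w_{R,N}(x)=\theta_R(x)\,\frac{\jb x^r}{\jb{x/N}^r}.
\end{equation}
The parameter $N$ is a truncation: $w\in C_b^\infty$, and $w$ increases to
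$\theta_R\jb x^r$ as $N\to\infty$. The parameter $R$ isolates the tail:
$\theta_1\equiv1$, $\theta_R$ decreases pointwise to $0$ as $R\to\infty$, and
$\theta_R^2\ge1/2$ for $|x|\ge R$.

Up to a constant factor, $w$ is a product of three functions of the form
$\jb{x/\lambda}^b$ with $\lambda\ge1$. Since $\lambda\jb{x/\lambda}\ge\jb x$,
each of them satisfies
$|\partial_x^k\jb{x/\lambda}^b|\le c_{k,b}\jb x^{-k}\jb{x/\lambda}^b$. By
Leibniz' rule,
\begin{equation}\label{dw}
|w^{(k)}|\le c_k\,\jb x^{-k}w\le c_k\,\theta_R\,\jb x^{r-k},\qquad k\ge0.
\end{equation}
Here and below, constants are independent of $R$ and $N$.

Fix $\chi\in C_0^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$. For $f\in H^s(\R)$
set
$$
f_a(x)=\chi(x-a)f(x),\qquad
E_R(f)=\Big(\int\theta_R(a)^2\,\|f_a\|_{s,2}^2\,da\Big)^{1/2}.
$$

\begin{lemma}\label{L2}
For $f\in H^s(\R)$ and $w$ as in \eqref{w},
\begin{equation}\label{interp}
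\|w'\partial_xf\|_2\le c\,\|wf\|_2+c\,E_R(f).
\end{equation}
Moreover $E_R(f)\le c\|f\|_{s,2}$, and $E_R\to0$ as $R\to\infty$ uniformly on
compact subsets of $H^s(\R)$.
\end{lemma}

\begin{proof}
Since $|w'|\le cw$, we have $w(x)\simeq w(a)$, as well as $\jb x\simeq\jb a$,
for $|x-a|\le2$. Using in turn \eqref{dw}, the inequality $\mu^2\le1+\mu^{2s}$
with $\mu=|\xi|/\jb a$, and $w(a)\le\theta_R(a)\jb a^s$, we find
\begin{align*}
\int_{a-1}^{a+1}|w'\partial_xf|^2dx
&\le c\,w(a)^2\int\frac{\xi^2}{\jb a^2}\,|\widehat{f_a}(\xi)|^2d\xi\\
&\le c\,w(a)^2\big(\|f_a\|_2^2+\jb a^{-2s}\|f_a\|_{s,2}^2\big)\\
&\le c\int_{a-2}^{a+2}|wf|^2dx+c\,\theta_R(a)^2\|f_a\|_{s,2}^2.
\end{align*}
Integration in $a$ gives \eqref{interp}.

Next, $\widehat{f_a}(\xi)=c\int e^{-ia\eta}\widehat\chi(\eta)
\widehat f(\xi-\eta)\,d\eta$. Plancherel's theorem in $a$ and the inequality
$\jb\xi\le2\jb\eta\jb{\xi-\eta}$ show that
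$$
E_R(f)^2\le E_1(f)^2
=c\iint\jb\xi^{2s}|\widehat\chi(\eta)|^2|\widehat f(\xi-\eta)|^2d\eta\,d\xi
\le c\,\|f\|_{s,2}^2.
$$
Thus the $E_R$ are continuous seminorms on $H^s(\R)$. They decrease pointwise to
$0$ by dominated convergence, and so uniformly on compact sets by Dini's theorem.
\end{proof}

Finally, let $u\in C(\R:H^1(\R))$ solve \eqref{BO}. By the equation,
$u\in C^1(\R:H^{-1}(\R))$. For any real $v\in C(\R:H^1)\cap C^1(\R:H^{-1})$ we
have
\begin{equation}\label{dual}
\frac{d}{dt}\|v\|_2^2=2(\partial_tv,v),\qquad(\HH\partial_x^2v,v)=0,
\end{equation}
where $(\cdot,\cdot)$ is the pairing of $H^{-1}$ with $H^1$. The first identity
follows by taking difference quotients in
$\|v(t')\|_2^2-\|v(t)\|_2^2=(v(t')-v(t),v(t')+v(t))$, and the second from the
skew-adjointness of $\HH$. So no regularization of $u$ will be needed. The
choice $v=u$ gives $\|u(t)\|_2=\|u_0\|_2$.

For $\varphi\in H^\infty$ and $\lambda\ge1$ define
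$$
m_\lambda(\varphi,t)=\int\varphi(x/\lambda)\,u(x,t)\,dx.
$$

\begin{lemma}\label{L3}
With this notation,
\begin{equation}\label{weak}
\frac{d}{dt}m_\lambda(\varphi,t)=\frac1{\lambda^2}\,m_\lambda(\HH\varphi'',t)
+\frac1{2\lambda}\int\varphi'(x/\lambda)\,u^2(x,t)\,dx,
\end{equation}
and, as $\lambda\to\infty$, uniformly for $t$ in any interval $[-T,T]$,
\begin{equation}\label{moment}
m_\lambda(\varphi,t)=m_\lambda(\varphi,0)
+\frac{t}{2\lambda}\,\varphi'(0)\|u_0\|_2^2+o(\lambda^{-1}).
\end{equation}
In particular, $\int u(x,t)\,dx=\int u_0(x)\,dx$ whenever $u_0$ and $u(t)$ are
integrable.
\end{lemma}

\begin{proof}
Pairing the equation with $\varphi(x/\lambda)$ gives \eqref{weak}. By the
Cauchy-Schwarz inequality, the first term on its right hand side is bounded by
$\lambda^{-3/2}\|\varphi''\|_2\|u_0\|_2$. By dominated convergence,
$\int_{-T}^T\int|\varphi'(x/\lambda)-\varphi'(0)|u^2dx\,dt\to0$. Hence
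\eqref{moment} follows by integrating \eqref{weak} in time. For the last
assertion take $\varphi(0)=1$ and let $\lambda\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:3}

Fix $T>0$ and a compact set $K$ of data in $Z_{s,r}$, contained in
$\dot Z_{s,r}$ if $r\ge5/2$. It suffices to show that
\begin{equation}\label{goal}
(t,u_0)\mapsto\jb x^ru(t)\quad\text{is continuous from }[-T,T]\times K
\text{ to }L^2(\R).
\end{equation}
Indeed, this map is then uniformly continuous. Taking for $K$ a convergent
sequence together with its limit, and recalling Theorem A, we obtain both
$u\in C([-T,T]:Z_{s,r})$ and continuous dependence. In part (ii) the mean of
$u(t)$ vanishes by Lemma \ref{L3}.

By Theorem A, the set
$$
S=\{u(t):u_0\in K,\ |t|\le T\}
$$
is compact in $H^s(\R)$, and hence bounded in $L^\infty(\R)$. With $w=w_{R,N}$
as in \eqref{w}, let
$$
\delta_R=\sup_{N\ge1}\ \sup_{f\in S}\ \|[\HH;w]\partial_x^2f\|_2.
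$$
We first deduce \eqref{goal} from the property
\begin{equation}\label{delta}
\delta_R<\infty\ \text{ for all }R\ge1,\qquad\lim_{R\to\infty}\delta_R=0,
\end{equation}
and then verify \eqref{delta}.

\vskip.1in
\underline{Step 1: the energy estimate}. Assume \eqref{delta}. The function
$v=wu$ satisfies
\begin{equation}\label{split}
\partial_tv+\HH\partial_x^2v
=2\HH(w'\partial_xu)+\HH(w''u)+[\HH;w]\partial_x^2u-wu\,\partial_xu.
\end{equation}
Put $\eta_R=\delta_R+\sup_SE_R$. By Lemma \ref{L2}, $\eta_R$ is finite and tends
to $0$ as $R\to\infty$. By \eqref{interp} and \eqref{dw}, the first three terms
on the right of \eqref{split} have $L^2$ norm at most $c(\|v\|_2+\eta_R)$. For
the fourth,
$$
\Big|\int w^2u^2\partial_xu\,dx\Big|=\frac23\Big|\int ww'u^3dx\Big|
\le c\,\|u\|_\infty\|v\|_2^2.
$$
Therefore \eqref{dual} gives
$$
\Big|\frac{d}{dt}\|v\|_2^2\Big|\le C\big(\|v\|_2^2+\eta_R^2\big),
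\qquad|t|\le T,
$$
with $C$ independent of $R$, $N$ and $u_0\in K$. We apply Gronwall's inequality
and let $N\to\infty$. By monotone convergence,
\begin{equation}\label{main}
\sup_{|t|\le T}\|\theta_R\jb x^ru(t)\|_2^2
\le e^{CT}\big(\|\theta_R\jb x^ru_0\|_2^2+\eta_R^2\big).
\end{equation}

For $R=1$ this shows that $\jb x^ru(t)\in L^2(\R)$. As $R\to\infty$, the right
hand side of \eqref{main} tends to $0$ uniformly in $u_0\in K$, by Dini's
theorem. Since $\theta_R^2\ge1/2$ for $|x|\ge R$, the map in \eqref{goal} is the
uniform limit of the maps $(t,u_0)\mapsto\mathbf 1_{[-R,R]}\jb x^ru(t)$. These
are continuous by Theorem A, and \eqref{goal} follows.

\vskip.1in
\underline{Step 2: proof of \eqref{delta}}. If $r<2$, then \eqref{c1} and
\eqref{dw} give
$$
\delta_R\le c\,\|\theta_R\jb x^{r-3}\|_1\,\sup_{f\in S}\|f\|_2.
$$
As $\jb x^{r-3}\in L^1(\R)$, \eqref{delta} follows by dominated convergence. So
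\eqref{goal} is proved for $r<2$.

If $r\ge2$, then $K$ is also compact in $Z_{s,7/4}$, and the case just proved
shows that
$$
B=\sup_{f\in S}\|\jb xf\|_1
\le\|\jb x^{-3/4}\|_2\,\sup_{f\in S}\|\jb x^{7/4}f\|_2<\infty.
$$
When $r\ge5/2$, every $f\in S$ therefore has mean zero, by Lemma \ref{L3}. Now
\eqref{c2}, \eqref{c3} and \eqref{dw} give
$$
\delta_R\le
\begin{cases}
cB\,\|\theta_R\jb x^{r-3}\|_2,&2\le r<5/2,\\
cB\,\|\theta_R\jb x^{r-4}\|_2,&5/2\le r<7/2.
\end{cases}
$$
In each line the exponent of $\jb x$ is less than $-1/2$, so \eqref{delta} again
follows by dominated convergence. This proves Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T2}}\label{S:4}

Extend $u$ to all times by Theorem A, and translate time so that $t_1=0$. Thus
$u_0$ now stands for $u(t_1)$. Then $u_0\in Z_{1,1}$ and $\jb xu_0\in L^1(\R)$,
and we set
$$
M=\int u_0\,dx,\qquad P=\int xu_0\,dx.
$$
By Theorem \ref{T1} with $s=r=1$, we have $\jb xu\in C(\R:L^2(\R))$. In
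particular $u(t)$ is integrable for all $t$, with integral $M$ by Lemma
\ref{L3}.

Fix $\varphi\in C_0^\infty((1,2))$ with $\varphi\ge0$, $\varphi\not\equiv0$, and
let $g=\HH\varphi''\in H^\infty$. For $x<1$,
$$
g(x)=\frac2\pi\int\frac{\varphi(y)}{(x-y)^3}\,dy,\qquad\text{so that}\qquad
g(0)<0,\quad g'(0)<0.
$$
Since $\lambda|g(x/\lambda)-g(0)|\le\|g'\|_\infty|x|$, dominated convergence
gives $m_\lambda(g,0)=g(0)M+\lambda^{-1}g'(0)P+o(\lambda^{-1})$ as
$\lambda\to\infty$. Hence, by \eqref{moment} applied to $g$,
$$
m_\lambda(g,t)=g(0)M+\frac{g'(0)}{\lambda}\Big(P+\frac t2\|u_0\|_2^2\Big)
+o(\lambda^{-1}),
$$
uniformly on bounded time intervals. Also, for fixed $t>0$,
$$
\frac1\lambda\int_0^t\!\!\int|\varphi'(x/\lambda)|\,u^2\,dx\,dt'
\le\frac{c}{\lambda^3}\int_0^t\!\!\int_\lambda^\infty x^2u^2\,dx\,dt'
=o(\lambda^{-3}).
$$
Integrating \eqref{weak} over $[0,t]$, we arrive at the expansion
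\begin{equation}\label{far}
m_\lambda(\varphi,t)-m_\lambda(\varphi,0)
=\frac{t\,g(0)}{\lambda^2}\,M
+\frac{t\,g'(0)}{\lambda^3}\Big(P+\frac t4\|u_0\|_2^2\Big)+o(\lambda^{-3}).
\end{equation}

On the other hand, if $|x|^ru(t)\in L^2(\R)$ with $r\ge0$, the Cauchy-Schwarz
inequality gives
\begin{equation}\label{small}
|m_\lambda(\varphi,t)|\le\lambda^{1/2-r}\|\varphi\|_2
\Big(\int_\lambda^{2\lambda}x^{2r}u^2(x,t)\,dx\Big)^{1/2}=o(\lambda^{1/2-r}).
\end{equation}
Taking $r=5/2$, we see that the left hand side of \eqref{far} is
$o(\lambda^{-2})$ at $t=t_2$. Since $t_2\,g(0)\ne0$, we conclude that $M=0$. If
moreover $u_0\in H^{5/2}(\R)$, then $u_0\in\dot Z_{5/2,5/2}$, and the last
assertion follows from Theorem \ref{T1} (ii).\qed

\section{Proof of Theorem \ref{T3}}\label{S:5}

We keep the normalization $t_1=0$ and the notation of Section \ref{S:4}. By
Theorem \ref{T2}, $M=0$. By \eqref{small} with $r=7/2$, the left hand side of
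\eqref{far} is $o(\lambda^{-3})$ at $t=t_2$ and at $t=t_3$. Since $g'(0)\ne0$,
$$
P+\frac{t_2}4\|u_0\|_2^2=0=P+\frac{t_3}4\|u_0\|_2^2.
$$
As $t_2\ne t_3$, this forces $\|u_0\|_2=0$, and so $u\equiv0$.\qed

\end{document}
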